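\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polyspectra of Hyperbolic Random Waves]{Polyspectra of Hyperbolic Random Waves:\\ an Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random Waves, Hyperbolic Space, Wiener Chaos}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grotto and Peccati on variances, contractions and Gaussian fluctuations of the polyspectra of hyperbolic random waves, at high frequency and on large balls. It rests on one differential inequality, the mean value property of eigenfunctions, and an identity for midpoints of geodesics. No asymptotics of special functions, stationary phase or Fourier transform on hyperbolic space are needed. One entry of the original statement is false and is corrected here: on large balls the variance of the second polyspectrum has the order of the volume, not of the radius times the volume. All the other assertions are proved as stated or in a stronger form.
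\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The purpose of this note is to prove by elementary means the main result of Grotto and Peccati \cite[Theorem 3.6]{GP}, which describes the Wiener chaos components of integral functionals of Gaussian Laplace eigenfunctions on hyperbolic space. No estimate from \cite{GP} is used. We take for granted only basic hyperbolic geometry, the classical description of spherical functions, and the Fourth Moment Theorem.

\subsection{First definitions}
Let $\H^n$, $n\geq2$, be the hyperbolic space of curvature $-1$, with distance $d$ and volume $m$, and let $B_R$ be the ball of radius $R$ around a fixed point $o$. Throughout,
\[
\sigma=\frac{n-1}{2},\qquad \lambda=\sigma^2+\alpha^2,\qquad \alpha\geq0 .
\]
The \emph{hyperbolic random wave} $u_\lambda$ is the centered Gaussian field with covariance $F_\alpha(d(x,y))$, where $F_\alpha$ is the spherical function \eqref{eq:F}. Its \emph{polyspectra} are
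\[
h^{n,q}_{R,\lambda}=\int_{B_R}H_q(u_\lambda(x))\,dm(x),\qquad q\geq1,
\]
with $H_q$ the $q$th Hermite polynomial. They are studied at \emph{high frequency} ($\lambda\to\infty$, $R$ fixed) and on \emph{large domains} ($R\to\infty$, $\lambda$ fixed).

\subsection{Motivation and background}
Euclidean and spherical polyspectra are by now well understood: see \cite{NPR,MN,GMT,Grotto} and the references therein. In the hyperbolic case the only treatment we know is \cite{GP}. There, three approximations of $F_\alpha$ are derived, from hypergeometric connection formulas, from stationary phase, and from the Bessel asymptotics of Legendre functions. The first polyspectrum is handled with the Fourier transform on $\H^n$ and a further stationary phase argument.

The devices we use instead have their own history. Lemma \ref{lem:osc} is a simple instance of the Liouville--Green method \cite[Chapter 6]{Olver}, and it starts from a substitution also made in \cite{GP}. Variances are written in terms of the covariogram of the domain as in \cite{MN,GMT}, and our treatment of odd orders parallels an integration by parts in \cite{GMT}. The small overlap of large hyperbolic balls is well known, see \cite[Proposition 2.1]{AO} and \cite[Appendix B]{CZ}; its effect on variances appears in \cite{HLS} for Boolean models. Domination by the positive function $F_0$ is the idea behind Herz's majorization principle \cite{Herz}.

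\subsection{Main contributions}
The result is stated in Theorem \ref{thm:main}. Its proof is short for three reasons.
\begin{itemize}
\item[(a)] A single approximation of $F_\alpha$ suffices, and only the order of its amplitude matters. That order can be read off at one wavelength from the origin, where $F_\alpha$ is still comparable to $1$.
\item[(b)] The mean value property gives the variance of the first polyspectrum in closed form. Applied to $F_0$, it also bounds all contractions on large domains at once.
\item[(c)] At high frequency only one contraction requires cancellation, and the Riemann--Lebesgue lemma provides it.
\end{itemize}

\begin{remark}
The statement in \cite{GP} cannot be proved verbatim. It asserts that $\var(h^{n,2}_{R,\lambda})$ has order $R\,m(B_R)$ as $R\to\infty$, and we show that the order is $m(B_R)$. The contraction estimates and the Central Limit Theorem (CLT) are proved with respect to this smaller, correct normalization. See Remark \ref{rmk:comparison}.
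\end{remark}

\subsection{Structure}
Section \ref{sec:geometry} collects classical facts on $\H^n$. Section \ref{sec:clt} states the theorem and reduces it to estimates on integrals of $F_\alpha$, which are proved in Section \ref{sec:moments}.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C>0$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Unless we say otherwise or list the parameters as subscripts, constants may depend on $n$, on $q$, and on whichever of $R,\lambda$ is fixed. We abbreviate $F=F_\alpha$, $F(x,y)=F(d(x,y))$ and $dx=dm(x)$.

\section{Hyperbolic Space and Spherical Functions}\label{sec:geometry}

\subsection{Volume and Geodesics}
We normalize $m$ so that $dm=\sinh^{2\sigma}(r)\,dr\,d\vartheta$ in polar coordinates, $d\vartheta$ being the uniform probability on directions. Thus $m(B_R)\lesssim_n e^{2\sigma R}$ for all $R$, and $m(B_R)\simeq_n e^{2\sigma R}$ for $R\geq1$.

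A unit speed geodesic $\gamma$ is determined by its initial point $x$ and direction $\vartheta$. The \emph{Liouville measure} $L=dx\,d\vartheta$ on geodesics is invariant under the shifts $\gamma\mapsto\gamma(\cdot+t)$. In the hyperboloid model $\gamma(t)=\gamma(0)\cosh t+\gamma'(0)\sinh t$, and $\cosh d(o,\cdot)$ is a linear form. Hence
\begin{equation}\label{eq:midpoint}
\cosh d(o,\gamma(0))+\cosh d(o,\gamma(r))=2\cosh(r/2)\,\cosh d(o,\gamma(r/2)).
\end{equation}

\subsection{Spherical Functions}
The equation $\Delta f+\lambda f=0$ has exactly one smooth solution that is radial about $o$ and equals $1$ there. It is $F_\alpha(d(o,\cdot))$, where
\begin{equation}\label{eq:F}
F_\alpha(r)=c_n\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-\sigma+i\alpha}\sin^{n-2}(\theta)\,d\theta
\end{equation}
and $c_n>0$ is such that $F_\alpha(0)=1$. The kernel $F(x,y)$ is real and positive definite, so $|F|\leq1$. For these facts see \cite{Helgason}, \cite[Section 4]{Strichartz} or \cite{CL}. In polar coordinates the equation reads $(\sinh^{2\sigma}(r)F')'=-\lambda\sinh^{2\sigma}(r)F$, that is,
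\begin{equation}\label{eq:ode}
\sinh^{2\sigma}(r)\,F'(r)=-\lambda\int_0^rF(t)\sinh^{2\sigma}(t)\,dt .
\end{equation}

The average of $F(\cdot,z)$ over the rotations about $x$ is an eigenfunction, radial about $x$. By uniqueness it equals $F(x,z)F(x,\cdot)$. This gives the \emph{mean value property}: for bounded measurable $\psi$ with compact support,
\begin{equation}\label{eq:mean}
\int_{\H^n}\psi(d(x,y))F(y,z)\,dy=F(x,z)\int_0^\infty\psi(r)F(r)\sinh^{2\sigma}(r)\,dr .
\end{equation}

\section{Polyspectra: Wiener Chaos and CLTs}\label{sec:clt}

\subsection{Variances and contractions}
Write $u_\lambda(x)=W(e_x)$, where $W$ is an isonormal Gaussian process and $\langle e_x,e_y\rangle=F(x,y)$. Then $h^{n,q}_{R,\lambda}$ is the multiple integral $I_q(f)$ of the kernel $f=\int_{B_R}e_x^{\otimes q}\,dx$, see \cite[Theorem 2.7.7]{NP}. By Fubini's theorem,
\[
V_q:=\frac{\var(h^{n,q}_{R,\lambda})}{q!}=\|f\|^2=\int_{B_R^2}F(x,y)^q\,dx\,dy,
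\]
and, for $k,\ell\geq1$ with $k+\ell=q$, the squared contraction norms are
\[
C_{k,\ell}:=\|f\otimes_kf\|^2=\int_{B_R^4}F(x,y)^kF(y,z)^\ell F(z,w)^kF(w,x)^\ell\,dx\,dy\,dz\,dw .
\]
Note that $C_{k,\ell}=C_{\ell,k}$. We use the Fourth Moment Theorem in the following form.

\begin{theorem}[{\cite{NuP}, \cite[Theorem 5.2.7]{NP}}]\label{thm:fmt}
Fix $q\geq2$, and let $f_j$ be symmetric kernels of order $q$ with $q!\|f_j\|^2=1$. If $\|f_j\otimes_kf_j\|\to0$ for $k=1,\dots,q-1$, then $I_q(f_j)$ converges in law to $N(0,1)$.
\end{theorem}

\subsection{CLTs for polyspectra}

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{itemize}
\item[\bf(1)] The quantities $V_q$ satisfy the following relations, with upper bounds uniform in $q$.
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
$V_q$ & $\lambda\to\infty$, $R$ fixed & $R\to\infty$, $\lambda$ fixed\\
\hline
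$q=1$ & $\lesssim\lambda^{-\sigma-1}$ & $\lesssim m(B_R)$, if $\lambda>\sigma^2$\\
$q=2$ & $\simeq\lambda^{-\sigma}$ & $\simeq m(B_R)$\\
$q=4$, $n=2$ & $\simeq\lambda^{-1}\log\lambda$ & $\simeq m(B_R)$\\
even $q\geq4$, $(n,q)\neq(2,4)$ & $\simeq\lambda^{-\sigma-1/2}$ & $\simeq m(B_R)$\\
odd $q\geq3$ & $\lesssim\lambda^{-\sigma-1/2}$ & $\lesssim m(B_R)$
\end{tabular}
\end{center}
\begin{itemize}
\item[\bf(2)] In both regimes, $C_{k,q-k}=o(V_{q'}^2)$ whenever $1\leq k\leq q-1$ and $q'$ is even with $2\leq q'\leq q$.
\item[\bf(3)] In both regimes, for every even $q\geq2$,
\[
\frac{h^{n,q}_{R,\lambda}}{\var(h^{n,q}_{R,\lambda})^{1/2}}\stackrel{\rm Law}{\Longrightarrow}N(0,1).
\]
\end{itemize}
\end{theorem}

The row $q=1$ follows from Lemma \ref{lem:first}. The rest of Points {\bf(1)} and {\bf(2)} is proved in Lemmas \ref{lem:varlambda} and \ref{lem:conlambda} for $\lambda\to\infty$, and in Lemma \ref{lem:R} for $R\to\infty$. Point {\bf(3)} follows from Point {\bf(2)} with $q'=q$, by Theorem \ref{thm:fmt} applied to $f/\sqrt{q!V_q}$.

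\begin{remark}[Comparison with the original statement]\label{rmk:comparison}
Theorem \ref{thm:main} differs from \cite[Theorem 3.6]{GP} in three places.
\begin{itemize}
\item[(i)] For $q=2$ and $R\to\infty$, the order $R\,m(B_R)$ is replaced by $m(B_R)$. The lower bound in \cite[Lemma 4.13]{GP} assumes that, from every point of $B_R$, a fixed proportion of the geodesics stay in $B_R$ for time $R$. By Lemma \ref{lem:cov}, this proportion is on average only $O(e^{-\sigma R})$.
\item[(ii)] For $n=q=3$, a factor $\log\lambda$ is removed from the upper bound. This improvement is announced without proof in \cite[Remark 4.7]{GP}.
\item[(iii)] The endpoint $\lambda=\sigma^2$, excluded in \cite[Lemma 4.13]{GP}, is covered for all $q\geq2$. For $q=1$ it has to be excluded, since \eqref{eq:F0} and \eqref{eq:V1} then give $V_1\simeq R^2m(B_R)$.
\end{itemize}
\end{remark}

\section{Estimates on the Covariance and its Integrals}\label{sec:moments}

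\subsection{Pointwise Estimates}
Set $r_\lambda=\lambda^{-1/2}\leq2$. By \eqref{eq:ode} and $|F|\leq1$ we have $|F'(r)|\leq\lambda r$. Therefore
\begin{equation}\label{eq:near}
\tfrac12\leq F(r)\leq1,\qquad |F'(r)|\leq\sqrt\lambda,\qquad 0\leq r\leq r_\lambda .
\end{equation}
Next, for $0\leq\theta\leq\pi$,
\[
\cosh r-\sinh r\cos\theta=e^{-r}\cos^2(\theta/2)+e^r\sin^2(\theta/2)\simeq e^r(e^{-r}+\theta)^2 .
\]
Inserting this in \eqref{eq:F} yields Harish-Chandra's classical estimate
\begin{equation}\label{eq:F0}
|F_\alpha(r)|\leq F_0(r)\simeq_n e^{-\sigma r}\int_0^\pi\frac{\sin^{n-2}(\theta)\,d\theta}{(e^{-r}+\theta)^{n-1}}\simeq_n(1+r)e^{-\sigma r}.
\end{equation}
The following lemma contains all we need about oscillations.

\begin{lemma}\label{lem:osc}
Let $\alpha\geq\alpha_0>0$. There exist $a=a(\alpha)\simeq\alpha^{-\sigma}$ and $\phi=\phi(\alpha)\in\R$ such that, for all $r>0$,
\begin{gather}
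\sinh^\sigma(r)\,F(r)=a\Big[\cos(\alpha r+\phi)+O\Big(\frac1{1+\alpha r}\Big)\Big],\label{eq:osc}\\
\sinh^\sigma(r)\,|F'(r)|\lesssim\alpha^{1-\sigma}.\label{eq:der}
\end{gather}
All constants depend only on $n$ and $\alpha_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the function $Y=\sinh^\sigma(r)F$ solves
\[
Y''+\alpha^2Y=\frac{\sigma(\sigma-1)}{\sinh^2(r)}\,Y .
\]
Put $Z=e^{-i\alpha r}(Y-iY'/\alpha)$. It has no zeros on $(0,\infty)$, because $Y$ is a nontrivial solution. Since $Z'=-i\alpha^{-1}e^{-i\alpha r}(Y''+\alpha^2Y)$ and $|Y|\leq|Z|$,
\[
|Z'/Z|\lesssim\frac1{\alpha r^2}.
\]
Integrating over $[r,\infty)$, we see that $Z$ has a limit $ae^{i\phi}$ at infinity, with $a>0$, and that
\begin{equation}\label{eq:Z}
Z(r)=ae^{i\phi}\exp\big(O(1/(\alpha r))\big).
\end{equation}
At the point $r_\lambda\simeq1/\alpha$, \eqref{eq:near} gives $Y\simeq\alpha^{-\sigma}$ and $|Y'|\lesssim\alpha^{1-\sigma}$. Hence $a\simeq|Z(r_\lambda)|\simeq\alpha^{-\sigma}$.

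For $r\geq r_\lambda$ both claims now follow from \eqref{eq:Z}, because $Y=\re(e^{i\alpha r}Z)$ and $\sinh^\sigma(r)|F'|=|Y'-\sigma\coth(r)Y|\lesssim\alpha|Z|$. For $r\leq r_\lambda$ they follow from \eqref{eq:near}.
\end{proof}

\subsection{Double Integrals and the Covariogram}
The \emph{covariogram} of $B_R$ is
\[
g_R(r)=L\{\gamma:\ \gamma(0)\in B_R,\ \gamma(r)\in B_R\}\leq m(B_R).
\]
Writing $y$ in polar coordinates about $x$, we have for bounded measurable $\psi$
\begin{equation}\label{eq:double}
\int_{B_R^2}\psi(d(x,y))\,dx\,dy=\int_0^{2R}\psi(r)\,g_R(r)\sinh^{2\sigma}(r)\,dr .
\end{equation}

\begin{lemma}\label{lem:cov}
The function $g_R$ is nonincreasing on $[0,2R]$, and
\[
g_R(r)\geq m(B_{R-r})\quad(r\leq R),\qquad g_R(r)\lesssim_n e^{2\sigma R-\sigma r}\quad(r\leq2R).
\]
\end{lemma}

\begin{proof}
Monotonicity holds because balls are convex, and the lower bound is the triangle inequality. If $\gamma(0),\gamma(r)\in B_R$, then \eqref{eq:midpoint} gives
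\[
\cosh d(o,\gamma(r/2))\leq\frac{\cosh R}{\cosh(r/2)}\leq2e^{R-r/2},
\]
so $\gamma(r/2)\in B_\rho$ with $\rho=R-r/2+\log4$. By the shift invariance of $L$, we conclude that $g_R(r)\leq m(B_\rho)\lesssim_n e^{2\sigma\rho}$.
\end{proof}

\begin{lemma}\label{lem:first}
If $\alpha\geq\alpha_0>0$ and $R>0$, then $V_1\lesssim_{n,\alpha_0}\lambda^{-\sigma-1}\sinh^{2\sigma}(R)$.
\end{lemma}

\begin{proof}
Take $x=o$ and $\psi=\one_{[0,R]}$ in \eqref{eq:mean}, and integrate over $z\in B_R$. Together with \eqref{eq:ode} this gives, for every $\alpha\geq0$,
\begin{equation}\label{eq:V1}
V_1=\Big(\int_0^RF(r)\sinh^{2\sigma}(r)\,dr\Big)^2=\lambda^{-2}\sinh^{4\sigma}(R)\,F'(R)^2 .
\end{equation}
It remains to apply \eqref{eq:der}.
\end{proof}

\subsection{The High-Frequency Regime}
Here $R$ is fixed and $\alpha\to\infty$. Thus $\sinh r\simeq r$ on $[0,2R]$, $\alpha^{-n}\simeq\lambda^{-\sigma-1/2}$, and Lemma \ref{lem:osc} applies with $\alpha_0=1$. Set
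\[
J_q=\int_0^{2R}|F(r)|^q\sinh^{2\sigma}(r)\,dr,\qquad S_q=\int_1^\alpha t^{(2-q)\sigma}\,dt .
\]
Since $B_R$ has diameter $2R$,
\begin{equation}\label{eq:J}
\int_{B_R}|F(x,y)|^q\,dy\leq J_q,\qquad x\in B_R .
\end{equation}
We have $S_2\simeq\alpha$, and $S_4=\log\alpha$ if $n=2$. In all other cases with $q$ even, $S_q\simeq1$. These orders do not change if the endpoints of the integral are multiplied by positive constants.

\begin{lemma}\label{lem:varlambda}
For even $q\geq2$ one has $V_q\simeq J_q\simeq\alpha^{-n}S_q$. For odd $q\geq3$ one has $V_q\lesssim\alpha^{-n}$. Moreover, $\sup_{q\geq6}V_q\lesssim_{n,R}\alpha^{-n}$.
\end{lemma}

\begin{proof}
\emph{Even $q$.} By \eqref{eq:osc}, $|F(r)|\lesssim\min(1,(\alpha r)^{-\sigma})$. Using \eqref{eq:J} and substituting $t=\alpha r$,
\[
V_q\lesssim J_q\lesssim\alpha^{-n}\Big(1+\int_1^{2R\alpha}t^{(2-q)\sigma}\,dt\Big)\simeq\alpha^{-n}S_q .
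\]
Conversely, choose $M=M(n)\geq1$ so that the $O$-term in \eqref{eq:osc} has modulus at most $1/4$ when $\alpha r\geq M$. Since $g_R\geq m(B_{R/2})$ on $[0,R/2]$, \eqref{eq:double} gives
\[
V_q\gtrsim\alpha^{-n}\int_M^{R\alpha/2}t^{(2-q)\sigma}\,\one_{\{|\cos(t+\phi)|\geq1/2\}}\,dt\simeq\alpha^{-n}S_q ,
\]
because the indicator equals $1$ on two thirds of every interval of length $\pi$.

\emph{Odd $q$.} The weight $v(r)=g_R(r)\sinh^{(2-q)\sigma}(r)$ is nonincreasing, and $0\leq v(r)\lesssim r^{(2-q)\sigma}$. In \eqref{eq:double}, use $|F|\leq1$ on $[0,1/\alpha]$ and \eqref{eq:osc} elsewhere:
\[
V_q=O(\alpha^{-n})+a^q\int_{1/\alpha}^{2R}\cos^q(\alpha r+\phi)\,v(r)\,dr+O\Big(a^q\int_{1/\alpha}^{\infty}\frac{r^{(2-q)\sigma}}{\alpha r}\,dr\Big).
\]
As $q$ is odd, $\cos^q$ has a bounded primitive. By the second mean value theorem, the first integral is then $O(v(1/\alpha)/\alpha)$. So both integrals are $O(\alpha^{(q-2)\sigma-1})$, and $a^q\alpha^{(q-2)\sigma-1}\simeq\alpha^{-n}$.

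Finally, $|F|\leq1$ implies $V_q\leq V_6$ for all $q\geq6$.
\end{proof}

\begin{lemma}\label{lem:conlambda}
Let $k,\ell\geq1$, and let $q'$ be even with $2\leq q'\leq q=k+\ell$. Then $C_{k,\ell}=o(V_{q'}^2)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}[Proof for $q\geq3$]
Assume $k\leq\ell$. As usual for such cyclic integrals \cite{NPR,GP}, we decouple by an elementary inequality, here applied to two opposite edges:
\[
2|F(x,y)F(z,w)|^k\leq F(x,y)^{2k}+F(z,w)^{2k}.
\]
The two terms contribute equally to the resulting bound. In the first we integrate out $z$ and $w$ by \eqref{eq:J}, and obtain
\[
C_{k,\ell}\leq V_{2k}J_\ell^2\leq m(B_R)\,J_{2k}J_\ell^2 .
\]
Now $J_p$ is nonincreasing in $p$, and $J_3^2\leq J_2J_4$ by Cauchy--Schwarz. With Lemma \ref{lem:varlambda}, this gives
\[
J_{2k}J_\ell^2\leq
\begin{cases}
J_2^3\simeq\alpha^{1-n}\,V_2^2, & q=3,\\[2pt]
J_2^2J_4\simeq\alpha^{2-n}S_4^{-1}\,V_4^2, & q=4,\\[2pt]
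J_2J_4^2\lesssim\alpha^{1-n}\log^2(\alpha)\,\alpha^{-2n}, & q\geq5 .
\end{cases}
\]
The factors $\alpha^{1-n}$, $\alpha^{2-n}S_4^{-1}$ and $\alpha^{1-n}\log^2\alpha$ tend to $0$ for every $n\geq2$. Since $V_4\leq V_2$, and $\alpha^{-n}\lesssim V_{q'}$ for each even $q'$, the claim follows.
\end{proof}

\begin{proof}[Proof for $q=2$]
We have $V_2\simeq J_2\simeq a^2$ and
\[
C_{1,1}=\int_{B_R^2}K(x,z)^2\,dx\,dz,\qquad K(x,z)=\int_{B_R}F(x,y)F(y,z)\,dy .
\]
By Cauchy--Schwarz and \eqref{eq:J}, $|K|\leq J_2\lesssim a^2$. By dominated convergence, it is therefore enough to show that $a^{-2}K(x,z)\to0$ for fixed $x\neq z$.

Put $d_1=d(x,\cdot)$ and $d_2=d(z,\cdot)$. The measure $d\nu=(\sinh d_1\sinh d_2)^{-\sigma}dm$ on $B_R$ does not depend on $\alpha$, and its mass is at most $2R$ by Cauchy--Schwarz. By \eqref{eq:osc} and dominated convergence,
\begin{align*}
a^{-2}K(x,z)&=\int\cos(\alpha d_1+\phi)\cos(\alpha d_2+\phi)\,d\nu+o(1)\\
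&=\frac12\re\Big(\int e^{i\alpha(d_1-d_2)}d\nu+e^{2i\phi}\int e^{i\alpha(d_1+d_2)}d\nu\Big)+o(1).
\end{align*}
The geodesic through $x$ and $z$ is a null set, as $n\geq2$. Outside it, $d_1$ and $d_2$ are smooth with non-parallel gradients, so $d_1\pm d_2$ have no critical points. The images of $\nu$ under these two functions thus have integrable densities on $\R$. By the Riemann--Lebesgue lemma, both integrals tend to $0$.
\end{proof}

\begin{remark}
The two cancellation arguments above fill gaps in \cite{GP}, where only absolute values are used for $q\geq2$. For $n=2$, absolute values bound $V_3$ only by $\lambda^{-3/4}$. The proof of \cite[Lemma 4.12]{GP} uses the bound $J_1\lesssim\lambda^{-\sigma-1}$, which fails because $J_1\geq J_2\simeq\lambda^{-\sigma}$. The high-frequency rate for $q=2$ in \cite[Remark 3.7]{GP} rests on that bound; it is not part of the theorem, and we claim no rate in that case.

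For other random wave models, quadratic functionals have been treated by Fourier analysis \cite{MN} and by Gegenbauer's addition formula \cite{dCL}. Sums and differences of two distances also occur as phases in \cite{Grotto}, where they are analyzed by stationary phase in frequency space.
\end{remark}

\subsection{The Large Domain Regime}
For $q\geq2$, oscillations play no role here.

\begin{lemma}\label{lem:R}
Let $\lambda\geq\sigma^2$ and $R\geq3$. For all $q\geq2$ and $k,\ell\geq1$,
\[
V_q\lesssim_n m(B_R),\qquad C_{k,\ell}\lesssim_n R^6\,m(B_R),
\]
and $V_q\gtrsim_{n,\lambda,q}m(B_R)$ if $q$ is even. In particular, $C_{k,\ell}=o(V_{q'}^2)$ as $R\to\infty$, for every even $q'\geq2$.
\end{lemma}

\begin{proof}
By $|F|\leq1$, \eqref{eq:F0}, \eqref{eq:double} and Lemma \ref{lem:cov},
\begin{equation}\label{eq:V0}
V_q\leq\int_{B_R^2}F_0(x,y)^2\,dx\,dy\lesssim_n e^{2\sigma R}\int_0^\infty(1+r)^2e^{-\sigma r}\,dr\lesssim_n m(B_R).
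\end{equation}
For even $q$, keep only $r\leq r_\lambda$ in \eqref{eq:double}. Then \eqref{eq:near} and Lemma \ref{lem:cov} give
\[
V_q\geq2^{-q}\,m(B_{r_\lambda})\,m(B_{R-2})\gtrsim_{n,\lambda,q}m(B_R).
\]
As for contractions, let $x,z\in B_R$. Since $F_0>0$, we may enlarge $B_R$ to the ball of radius $2R$ about $x$ and apply \eqref{eq:mean} with $\alpha=0$. By \eqref{eq:F0},
\[
\int_{B_R}F_0(x,y)F_0(y,z)\,dy\leq F_0(x,z)\int_0^{2R}F_0(r)^2\sinh^{2\sigma}(r)\,dr\lesssim_n R^3F_0(x,z).
\]
Both $|F|^k$ and $|F|^\ell$ are at most $F_0$. Hence, by \eqref{eq:V0},
\[
C_{k,\ell}\leq\int_{B_R^2}\Big(\int_{B_R}F_0(x,y)F_0(y,z)\,dy\Big)^2dx\,dz\lesssim_n R^6\,m(B_R).
\]
The last assertion follows because $R^6=o(m(B_R))$.
\end{proof}

\end{document}
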